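\documentclass[12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\def\C{\mathbb C} \def\Z{\mathbb Z} \def\P{\mathbb P} \def\R{\mathbb R}
\def\cO{\mathcal O} \def\m{\mathfrak m}
\def\ep{\varepsilon} \def\la{\lambda} \def\ga{\gamma} \def\de{\delta}
\def\wl#1{\overline{#1}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}
\title[Non-embeddable small resolutions]
{Non-embeddable small resolutions of affine threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of Stevens' theorem that any small resolution
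of a terminal hypersurface singularity of dimension three is realised on a
$1$-convex manifold which is not embeddable. The proof stays in affine
space, and shows that each exceptional curve is an integral boundary.

The same method yields an example with normal bundle $(1,-3)$, defined by
an equation with five terms.
\end{abstract}

\maketitle

\section*{Introduction}

A $1$-convex manifold whose exceptional set is a curve can fail to embed
in a product $\C^M\times\P^N$ only if it is a threefold containing a
rational curve of type $(-1,-1)$, $(0,-2)$ or $(1,-3)$ \cite{Co}.
After the examples of \cite{VVT,Co,BL} for the first two types, Stevens
\cite{St} proved a general existence theorem. Suppose that
$V(f)\subset\C^4$ has a terminal singularity at the origin, with a small
resolution. If $g$ is a very general form of high degree, then
$Y=V(f+\ep g)$ has the same singularity, and the corresponding small
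resolution $X$ of $Y$ is not embeddable.

Stevens deduces this from four theorems about the projective closure
$\wl Y$. The Noether--Lefschetz theorem and the Grothendieck--Lefschetz
theorem for normal varieties \cite{RS} give $\Cl(\wl Y)\cong\Z$. A result
of Koll\'ar \cite{Ko} then shows that the small resolution of $\wl Y$ is
not projective, and a comparison theorem \cite{Va,AB} leads back to $X$.
Stevens asks for a proof which avoids the closure.

Here we give such a proof. It needs none of these four theorems, and only
textbook results take their place. The idea is to perturb $f$ first with a
large multiple of the \emph{inhomogeneous} polynomial
\[
b=x_1^{d-1}+x_2^d+x_3^d+x_4^d\;.
\]
The resulting hypersurface meets the unit sphere in a copy of the link of
$b$, whose second homology group is torsion. By Morse theory every
$2$-cycle near the singular point is homologous to one on this link, so
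the exceptional curves are torsion classes. An explicit flow carries this
conclusion over to homogeneous perturbations. We obtain somewhat more than
the original statement. The form $g$ need only lie in a Zariski open set,
the bound on its degree is explicit, and every component of the
exceptional curve is zero in $H_2(X,\Z)$.

The separate ingredients are classical. That links like that of $b$ are
rational homology spheres goes back to Brieskorn \cite{Bri}. The index
estimate is that of Andreotti and Frankel \cite{AF}, and we use it in the
way Milnor proves the connectivity of links \cite[\S5]{Mi}. The vector
field is of the kind used by Kuo \cite{Kuo}. The examples in \cite{BL,St}
are also treated by showing that a curve bounds, there by means of a chain
of real points. Dimca \cite{Di} studied the homology of singular
projective hypersurfaces by placing their Milnor lattices inside that of a
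larger singularity, and our use of $b$ is in the same spirit. The equality
$b_4(\wl Y)=1$ in high degree, which is the projective counterpart of our
result with rational coefficients, follows from Lindner's work on de Rham
cohomology \cite{Li}. What seems to be new is the detour through $b$,
which reduces the problem to these elementary facts.

For a given $f$ the flow can sometimes be dispensed with. We show in this
way that
\[
x^2+y^3+zt^2+yz^3+z^8=0
\]
has a non-embeddable small resolution with a curve of type $(1,-3)$.

The first section contains the complete proof of the main result. In the
second we recover Stevens' statement about the class group as a
consequence. The third section treats the example.

\section{Non-embeddable small resolutions}

Homology is taken with integer coefficients. For a polynomial $F$ on
$\C^4$ we put $V^*(F)=V(F)\setminus\{0\}$, and we call $V^*(F)$ smooth if
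$\nabla F=(\partial F/\partial x_1,\dots,\partial F/\partial x_4)$ has no
zero on it. The closed unit ball in $\C^4$ is denoted by $B$.

\begin{defn}
Let $Y=V(F)$ have the origin as its only singular point. A \textit{small
resolution} of $Y$ is a proper holomorphic map $\pi\colon X\to Y$ from a
complex threefold without singularities, which is biholomorphic over
$Y\setminus\{0\}$ and has a curve $S$ as fibre over $0$. The manifold $X$
is \textit{embeddable} if it embeds holomorphically in some
$\C^M\times\P^N$.
\end{defn}

Such an $X$ is $1$-convex, being a modification of the normal Stein space
$Y$ in one point. A small resolution of the germ $(Y,0)$ determines one of
$Y$, by gluing with $Y\setminus\{0\}$. Our obstruction to embeddability
can be expressed on $Y$ alone.

\begin{defn}
An integer $a$ \textit{kills the local cycles} of $Y$ if the origin has an
open neighbourhood $N\subset Y$ such that $a$ annihilates the image of
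\[
H_2(N\setminus\{0\})\longrightarrow H_2(Y\setminus\{0\})\;.
\]
\end{defn}

These integers form a subgroup of $\Z$, which depends only on the
homeomorphism type of the pair $(Y,\{0\})$.

\begin{lemma}\label{criterion}
Suppose that $a>0$ kills the local cycles of $Y$, and let
$\pi\colon X\to Y$ be a small resolution. Then $a[C]=0$ in $H_2(X)$ for
every component $C$ of $S$. In particular $X$ is neither K\"ahler nor
embeddable.
\end{lemma}

\begin{proof}
The manifold $\pi^{-1}(N)$ has real dimension $6>2+2$, so by general
position the cycle $C$ can be moved off $S$ inside it. It becomes a cycle
in $\pi^{-1}(N)\setminus S\cong N\setminus\{0\}$, and therefore $a[C]=0$.
A K\"ahler form would have positive integral over $C$, and an embedding
would induce a K\"ahler form.
\end{proof}

The next proposition supplies hypersurfaces to which this applies. Weights
are always positive integers.

\begin{prop}\label{model}
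Let $h(x_2,x_3,x_4)$ be weighted homogeneous of degree $e$, without
critical points outside the origin. Let $a\geq2$ be prime to $e$, and put
$b=x_1^a+h$. If the polynomial $F$ is sufficiently $C^1$-close to $b$ on
$\partial B$, and $V^*(F)$ is smooth, then
\[
a\cdot H_2(V^*(F)\cap B)=0\;.
\]
So if moreover $F(0)=0$, then $a$ kills the local cycles of $V(F)$.
\end{prop}

\begin{proof}
We first show that $a\cdot H_2(V^*(b))=0$. If $w_2,w_3,w_4$ are the
weights, then $\C^*$ acts on $V^*(b)$ by
\[
\la\cdot x=(\la^ex_1,\la^{aw_2}x_2,\la^{aw_3}x_3,\la^{aw_4}x_4)\;.
\]
The subgroup $\mu_a$ of $a$-th roots of unity moves only $x_1$. As $e$ is
prime to $a$, the quotient by $\mu_a$ is the branched covering
$\varphi\colon V^*(b)\to\C^3\setminus\{0\}$ which forgets $x_1$. Let
$\tau$ be the transfer \cite[III.2]{Bre}: in a triangulation adapted to
the branch locus it sends a simplex to the sum of the $a$ translates of a
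lift. Since $\C^*$ is connected, $\mu_a$ acts trivially on homology. For
$\ga\in H_2(V^*(b))$ this gives
\[
a\ga=\sum_{\la\in\mu_a}\la_*\ga=\tau\varphi_*\ga=0\;,
\]
because $H_2(\C^3\setminus\{0\})=0$.

Each orbit of $\R_{>0}\subset\C^*$ crosses $\partial B$ once, and
transversally. Thus $V(b)$ is transverse to $\partial B$, and
$V(b)\cap\partial B$ is a deformation retract of $V^*(b)$. For $F$ close
to $b$ the intersection $\Sigma=V(F)\cap\partial B$ is again transverse,
and diffeomorphic to $V(b)\cap\partial B$. Hence $a\cdot H_2(\Sigma)=0$.

Any $2$-cycle in $V^*(F)\cap B$ lies in a compact manifold with boundary
\[
W=V(F)\cap\{\de\leq\|x\|^2\leq1\}\;,
\]
where $0<\de<1$ is a regular value of $\|x\|^2$ on $V^*(F)$. It remains to
see that $H_2(\Sigma)\to H_2(W)$ is surjective. A $C^2$-small change of
$\|x\|^2$ away from $\partial W$ gives a strictly plurisubharmonic Morse
function $\rho$ on $W$. At a critical point its Hessian $Q$ satisfies
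$Q(v)+Q(iv)>0$ for $v\neq0$. A real $4$-dimensional subspace of $\C^3$
contains a complex line, so $Q$ has index at most $3$. The critical points
of $-\rho$ therefore have index at least $3$. Up to homotopy $W$ is
obtained from $\Sigma$ by attaching cells of dimension at least $3$, and
surjectivity follows.
\end{proof}

Now let $f$ be a polynomial with $f(0)=0$ and an isolated critical point
at the origin. Let $\m$ be the maximal ideal of $\C\{x_1,\dots,x_4\}$ and
$J(f)$ the ideal generated by the partial derivatives. We fix integers $n$
and $d$ with
\begin{equation}\label{degree}
\m^n\subset J(f)\;,\qquad d\geq n+3\;,\qquad d>\deg f\;.
\end{equation}
For $n$ one may take the Milnor number. As $\m^{n+2}\subset\m^2J(f)$, the
finite determinacy theorem \cite[Theorem I.2.23]{GLS} says that for every
$p\in\m^{n+2}$ the germs $f+p$ and $f$ differ by a holomorphic change of
coordinates.

\begin{defn}
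Let $P\subset\m^{n+2}$ be the vector space spanned by the monomials of
degree $d-1$ and $d$. We call $p\in P$ \textit{good} if $V^*(f+p)$ is
smooth and the part of $p$ of degree $d$ has no critical point outside the
origin.
\end{defn}

\begin{lemma}\label{bertini}
The good polynomials contain a non-empty Zariski open subset $U$ of $P$.
The same holds with $P$ replaced by the space of forms of degree $d$.
\end{lemma}

\begin{proof}
For $x\neq0$ the linear function $p\mapsto p(x)$ is non-zero on both
spaces. So the pairs $(x,p)$ with $x\neq0$ and $f(x)+p(x)=0$ form a smooth
variety, and by generic smoothness $V^*(f+p)$ is smooth for general $p$.
The condition on the part of degree $d$ also holds for general $p$.
\end{proof}

\begin{lemma}\label{flow}
If $p$ is good and $q\in U$, then there is a homeomorphism
$V(f+p)\to V(f+q)$ which fixes the origin.
\end{lemma}

\begin{proof}
A complex line through $p$ and $q$ meets $U$, so only finitely many of its
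points are not good. We can therefore join $p$ to $q$ by a smooth path
$p_s$, $0\leq s\leq1$, of good polynomials. Put $F_s=f+p_s$, and let a dot
denote the derivative in $s$. We claim that there is a constant $K$ with
\begin{equation}\label{estimate}
|\dot p_s(x)|\leq K\,\|x\|\,\|\nabla F_s(x)\|
\qquad\text{for all $s$ and all $x\in V^*(F_s)$}\;.
\end{equation}
All bounds below are uniform in $s$, and $c$ denotes positive constants.

Near the origin $\|\nabla f\|\geq c\|x\|^n$, because each $x_i^n$ lies in
$J(f)$. Here $\nabla p_s=O(\|x\|^{n+1})$ and $\dot p_s=O(\|x\|^{n+2})$, so
\eqref{estimate} holds for small $\|x\|$. Next let $g_s$ be the part of
$p_s$ of degree $d$. By homogeneity and compactness
$\|\nabla g_s\|\geq c\|x\|^{d-1}$. Near infinity
$\nabla(F_s-g_s)=O(\|x\|^{d-2})$ and $\dot p_s=O(\|x\|^d)$, so
\eqref{estimate} holds for large $\|x\|$. The remaining pairs $(x,s)$ form
a compact set on which $\nabla F_s\neq0$. This proves the claim.

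Consider the differential equation
\[
\dot x=-\,\dot p_s(x)\,\frac{\wl{\nabla F_s(x)}}{\|\nabla F_s(x)\|^2}\;.
\]
By the chain rule $F_s(x(s))$ is constant along a solution. If this
constant is zero, then $\|\dot x\|\leq K\|x\|$ by \eqref{estimate}, so
$\|x\|$ changes by a factor of at most $\exp K$. Such a solution
approaches neither the origin nor infinity, and hence exists on all of
$[0,1]$. We obtain a diffeomorphism $V^*(F_0)\to V^*(F_1)$. By the same
bound it extends continuously to the origin, as does its inverse.
\end{proof}

\begin{theorem}\label{main}
Let $f$ and $d$ satisfy \eqref{degree}, let $p$ be good and put
$Y=V(f+p)$. Then $1$ kills the local cycles of $Y$: every $2$-cycle in a
small punctured neighbourhood of the origin bounds in $Y\setminus\{0\}$.
\end{theorem}

\begin{proof}
Let $(a,e)$ be $(d-1,d)$ or $(d,d-1)$, and put
\[
b=x_1^a+x_2^e+x_3^e+x_4^e\in P\;.
\]
Choose first a large number $R$, and then $q\in U$ close to $Rb$, which is
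possible as $U$ is dense. Then $F=(f+q)/R$ is as close to $b$ as we
please. By Proposition \ref{model} the integer $a$ kills the local cycles
of $V(F)=V(f+q)$, and by Lemma \ref{flow} also those of $Y$. So both $d$
and $d-1$ kill them, and hence so does their difference.
\end{proof}

Stevens' theorem is the case where $p$ is homogeneous.

\begin{cor}\label{result}
Let $V(f)\subset\C^4$ have a terminal singularity at the origin, with a
given non-trivial small resolution. Let $d$ be as in \eqref{degree} and
$\ep\neq0$. For all $g$ in a non-empty Zariski open set of forms of degree
$d$, the origin is the only singular point of $Y=V(f+\ep g)$, the germs
$(Y,0)$ and $(V(f),0)$ are isomorphic, and the corresponding small
resolution $X$ of $Y$ is a non-embeddable $1$-convex manifold. Every
component of its exceptional curve is zero in $H_2(X,\Z)$.
\end{cor}

\begin{proof}
Terminal threefold singularities are isolated. By Lemma \ref{bertini} the
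form $\ep g$ is good for $g$ in a non-empty Zariski open set, and by finite
determinacy it does not change the germ at the origin. Now apply Theorem
\ref{main} and Lemma \ref{criterion}.
\end{proof}

Again by finite determinacy, every isolated hypersurface singularity has a
polynomial equation. So the Corollary covers all small resolutions of all
three-dimensional terminal hypersurface singularities.

\section{The class group of the projective closure}

In \cite{St} the following statement, for very general homogeneous $p$, is
the main step towards non-embeddability. For us it is a by-product. We use
the classical Grothendieck--Lefschetz theorem: the Picard group of any
hypersurface in $\P^4$, singular or not, is freely generated by $\cO(1)$
\cite[XII, Corollaire 3.7]{SGA}.

\begin{prop}
Let $Y$ be as in Theorem \ref{main}, and let $\wl Y\subset\P^4$ be its
closure. Then $\Cl(\wl Y)\cong\Z$.
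\end{prop}

\begin{proof}
It suffices to show that every Weil divisor $D$ is Cartier. As $p$ is
good, $\wl Y\setminus\{0\}$ is smooth, so $D$ defines a line bundle $L$
there. Let $\Delta^*$ be a small punctured open ball around $0\in\C^4$,
and put $N^*=Y\cap\Delta^*$. This space is simply connected
\cite[Theorems 2.10 and 5.2]{Mi}, so $H^2(N^*)=\Hom(H_2(N^*),\Z)$. By
Theorem \ref{main} the class $c_1(L)$ restricts to zero on $N^*$.

For a punctured ball in $\C^4$ one has
$H^1(\Delta^*,\cO)=H^2(\Delta^*,\cO)=0$, and the sequence
$0\to\cO\to\cO\to\cO_Y\to0$ gives $H^1(N^*,\cO_Y)=0$. By the exponential
sequence $L$ is holomorphically trivial on $N^*$. The reflexive sheaf
$\cO(D)$ on the normal variety $\wl Y$ is therefore free at the origin
analytically, and by faithful flatness also algebraically.
\end{proof}

\section{An explicit example}

We start from Laufer's singularity
\[
f=x^2+y^3+zt^2+yz^3\;.
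\]
It has a small resolution whose exceptional set is a smooth rational curve
$C$ with normal bundle $\cO(1)\oplus\cO(-3)$, see \cite{La} and
\cite[\S2]{St}. We add one monomial, and put $F=f+z^8$.

\begin{prop}\label{onesing}
The origin is the only singular point of $V(F)$, and the germs $(V(F),0)$
and $(V(f),0)$ are isomorphic.
\end{prop}

\begin{proof}
A critical point of $F$ satisfies
\[
x=0\;,\qquad zt=0\;,\qquad 3y^2+z^3=0\;,\qquad t^2+3yz^2+8z^7=0\;.
\]
If $z=0$, it is the origin. Otherwise $t=0$, $y^3=-\frac13yz^3$ and
$yz^3=-\frac83z^8$, so that $F=-\frac79z^8\neq0$.

With weights $(9,6,4,7)$ for $(x,y,z,t)$ the polynomial $f$ is homogeneous
of degree $18$. The top degree of its Milnor algebra is that of the
Hessian determinant, namely $4\cdot18-2(9+6+4+7)=20$. Monomials in $\m^6$
have weight at least $24$, so $\m^6\subset J(f)$. As $z^8\in\m^8$, finite
determinacy applies.
\end{proof}

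\begin{theorem}
The hypersurface $x^2+y^3+zt^2+yz^3+z^8=0$ has a small resolution which is
a non-embeddable $1$-convex manifold, and whose exceptional set is a
smooth rational curve of type $(1,-3)$.
\end{theorem}

\begin{proof}
By Proposition \ref{onesing} we can glue in Laufer's resolution. The
polynomial $h=x^2+zt^2+z^8$ has degree $16$ for the weights $(8,2,7)$ of
$(x,z,t)$, and no critical point outside the origin. Put $b=y^3+h$. Then
\[
\la^{-48}F(\la^{24}x,\la^{16}y,\la^6z,\la^{21}t)=b+\la^{-14}yz^3\;.
\]
For large $\la$, Proposition \ref{model} applies to the right-hand side,
with $a=3$ and $e=16$. Hence $3$ kills the local cycles of $V(F)$. By
Lemma \ref{criterion} the cycle $3C$ is a boundary, and the resolution is
not embeddable.
\end{proof}

\end{document}
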